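\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{numclaim}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\ecc}{\operatorname{ecc}}

\begin{document}
\title{The Additive Term in Outerplanarity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Biedl and Mondal showed that an $n$-vertex planar graph has outerplanarity at most $\tfrac{n}{2g}+2g$ if all cycles with vertices on both sides have length at least $g$. They asked whether $2g$ can be replaced by a constant. We show that it can be replaced by $9$, and that one breadth-first search finds a suitable outerface. We then determine the optimal additive term for $n\geq Cg^2$, where $C$ is an absolute constant: the outerplanarity is at most $\tfrac{n+2}{2g}+2$. Equality holds infinitely often for $g=8$, and for every $g$ there are embedded graphs that come within seven vertices of the bound. For $g\in\{3,4,5,8\}$ we find the exact maximum; in particular, the largest outerplanarity of an $n$-vertex planar graph is $\lfloor\tfrac{n+7}{6}\rfloor$ for all large $n$. The truncated icosahedron shows that the sharp bound does not extend to all $n$.
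\end{abstract}

\section{Introduction}

Take a planar drawing of a graph, delete the vertices of the outerface, and repeat until nothing is left. The fewest rounds needed, over all drawings, is the \emph{outerplanarity} of the graph. (See Section~\ref{sec:def} for formal definitions.) This parameter governs the run-time of Baker's algorithms~\cite{Baker}, and it yields lower bounds on the size of grid drawings~\cite{DLT}. It is therefore natural to ask how large it can be.

The first answers came from the radius. Harant~\cite{Harant} and then Ali, Dankelmann and Mukwembi~\cite{ADM} bounded the radius of 3-connected planar graphs with short faces, and the latter result gives outerplanarity at most $\tfrac{n+26}{6}$ for all planar graphs~\cite{BM}. Biedl and Mondal~\cite{BM} introduced the \emph{fence-girth} of an embedded graph, which is the least length of a cycle with vertices strictly on both sides. If it is at least $g\geq 3$, then they find in linear time an outerface that needs at most $\lfloor\tfrac{n-2}{2g}\rfloor+2g$ rounds. They also showed that nested $g$-cycles can need $\tfrac{n-2}{2g}+\tfrac32$ rounds, and asked whether $\tfrac{n}{2g}+O(1)$ always suffices. Recent work on distances in planar graphs, such as~\cite{DMM}, concerns other parameters, and we know of no later improvement of either bound. Our first result answers their question.

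\begin{enumerate}
\item[] {\bf C1.} Every embedded graph with fence-girth at least $g\geq3$ has outerplanarity at most $\lfloor\tfrac{n-2}{2g}\rfloor+\min\{g+1,9\}$. An outerface that achieves this can be found in linear time (Section~\ref{sec:constant}).
\end{enumerate}

This improves the earlier bound for every $g\geq 3$. It leaves the question of the right constant, and nested cycles suggest $\tfrac32$. The answer turns out to be~$2$. Let $P(n,g)$ be the largest number of rounds needed by an $n$-vertex graph on the sphere with fence-girth at least $g$, when only the outerface may be chosen.

\begin{enumerate}
\item[] {\bf C2.} There is an absolute constant $C$ such that for all $g\geq3$ and $n\geq Cg^2$,
$$\lfloor\tfrac{n-5}{2g}\rfloor+2\ \leq\ P(n,g)\ \leq\ \lfloor\tfrac{n+2}{2g}\rfloor+2 .$$
For $g\neq 8$ the upper bound improves to $\lfloor\tfrac{n}{2g}\rfloor+2$, which determines $P(n,g)$ unless $n\bmod 2g\leq4$ (Sections~\ref{sec:sharp} and~\ref{sec:tight}).
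\end{enumerate}

For four values of $g$ no gap remains. The case $g=3$ covers all planar graphs, and the upper bound for $g=4$ covers all bipartite ones.

\begin{enumerate}
\item[] {\bf C3.} For all large $n$ we have $P(n,3)=\lfloor\tfrac{n+7}{6}\rfloor$, $P(n,4)=\lfloor\tfrac{n+12}{8}\rfloor$, $P(n,5)=\lfloor\tfrac{n+15}{10}\rfloor$ and $P(n,8)=\lfloor\tfrac{n+34}{16}\rfloor$. For $g=3$ and $g=8$ these values are attained even if the embedding may be chosen freely (Section~\ref{sec:tight}).
\end{enumerate}

In particular, the upper bound of {\bf C2} is best possible. One might hope that it holds for all $n$, but this is false.

\begin{enumerate}
\item[] {\bf C4.} The truncated icosahedron has $n=60$, fence-girth $g=11$, and outerplanarity $5>\tfrac{n+2}{2g}+2$ (Section~\ref{sec:tight}).
\end{enumerate}

Like~\cite{BM}, we use layers around a root-vertex and the fences that they contain. The term $2g$ arose there from walking along a fence; we cross faces instead. We compare two shortest paths from the root and pack disjoint neighbourhoods between them, an idea that goes back to the radius bound of Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT} (see also~\cite{ADM,DMM}). For {\bf C2} we show that a near-extremal graph is a long thin tube, and then analyze three consecutive fences of this tube exactly.

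\section{Definitions}\label{sec:def}

We use standard graph terminology~\cite{Diestel}. Throughout, $G=(V,E)$ is a simple graph with $n\geq3$ vertices and a fixed embedding on the sphere. It need not be connected. A \emph{fence} is a cycle of $G$ with a vertex strictly on each side, and $g\geq3$ is an integer such that all fences have length at least $g$.

Given a face $F$ as the outerface, the first \emph{peel} consists of the vertices on $F$. Each later peel consists of the vertices on the outerface once the earlier peels have been deleted. Following~\cite{BM}, the \emph{fse-outerplanarity} (for `fixed spherical embedding') is the least number of non-empty peels over all choices of $F$. We denote it by $p$. The \emph{outerplanarity} also minimizes over the embedding, so it is at most $p$.

Let $H$ be the graph on $V$ in which two vertices are adjacent if they lie on a common face of $G$. This is a map graph~\cite{CGP}, and it contains $G$. We draw each edge of $H$ as an arc through such a face. \emph{All distances $d(\cdot,\cdot)$ and open neighbourhoods $N(\cdot)$ refer to $H$.} For a face $F$, let $d(F,v)$ be the least distance from a vertex of $F$ to $v$. Set $\ecc(F)=\max_v d(F,v)$ and $r=\min_F\ecc(F)$.

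\section{Toolbox}\label{sec:toolbox}

The first two facts are well known (see e.g.~\cite{BiMo} for the first).

\begin{observation}\label{obs:peels}
With outerface $F$, vertex $v$ is in peel $d(F,v)+1$. Hence $p=r+1$.
\end{observation}
\begin{proof}
Deleting a vertex merges its incident faces and leaves all others unchanged. So the next peel consists of the remaining vertices that share a face of $G$ with a deleted vertex. Now use induction.
\qed\end{proof}

\begin{lemma}\label{lem:sep}
Let $X\subseteq V$ and $u,v\notin X$. Then $X$ separates $u$ from $v$ in $H$ if and only if some cycle of $G[X]$ has $u$ and $v$ on different sides. In particular, $H$ is connected and all its separating sets have at least $g$ vertices.
\end{lemma}
\begin{proof}
A path of $H$ can cross a cycle of $G$ only at a vertex, which proves one direction. If there is no such cycle, then $u$ and $v$ lie in the same face of $G[X]$. Join them within this face by a curve that avoids all other vertices and crosses edges of $G$ finitely often. Each crossed edge has an end outside $X$. These ends, in order, give a walk from $u$ to $v$ in $H\setminus X$.
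\qed\end{proof}

We mostly apply this to a function $f:V\to\mathbb Z$ that changes by at most $1$ along each edge of $H$. If $f(u)<i<f(v)$, then $f^{-1}(i)$ separates $u$ from $v$, so it has at least $g$ vertices. For example, $|N(u)|\geq g$ whenever $u$ has a non-neighbour.

\paragraph{Layers:}
Fix a root-vertex $x$, and write $\lambda(v)=d(x,v)$ and $L_i=\lambda^{-1}(i)$. Let $z$ be a vertex farthest from $x$, let $\rho=\lambda(z)$, and fix a shortest path $x=z_0,\dots,z_\rho=z$. Then $|L_i|\geq g$ for $0<i<\rho$. Let $H_i$ be the subgraph of $H$ induced by $L_i\cup\dots\cup L_\rho$.

\begin{observation}\label{obs:cycle}
Let $i\geq1$ and let $Q$ be a component of $H_{i+1}$. Then $N(Q)\subseteq L_i$ is the vertex set of a fence with $x$ on one side and $Q$ on the other.
\end{observation}
\begin{proof}
By Lemma~\ref{lem:sep}, $N(Q)$ contains such a fence. Every $u\in N(Q)$ lies on a path from $x$ to $Q$ that meets $L_i$ only in $u$, so $u$ is on the fence.
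\qed\end{proof}

\paragraph{Comparing two paths:}
Let $y$ be any vertex, let $h=\lambda(y)$, and fix a shortest path $x=y_0,\dots,y_h=y$. For $0\le i\leq h$ put $w_i=d(y_i,z_i)$; note that $w_i\leq2i$. Let $\ell\leq h$ be the largest index such that $y_\ell$ and $z_\ell$ are in the same component of $H_\ell$. Then $y_i$ and $z_i$ are in the same component of $H_i$ exactly when $i\leq\ell$. We show that the layers are large wherever the two paths are far apart.

\begin{numclaim}\label{cl:layers}
\begin{enumerate}
\item[(a)] If $\ell<i<h$, then $|L_i|\geq2g$.
\item[(b)] If $0<i<\ell$, then $|L_i|\geq2w_i$.
\item[(c)] If $2\leq i\leq\ell-2$ and $w_i\geq3q$ for an integer $q\geq1$, then $|L_{i-1}\cup L_i\cup L_{i+1}|\geq2qg$.
\end{enumerate}
\end{numclaim}
\begin{proof}
In (a), the components of $H_{i+1}$ containing $y_{i+1}$ and $z_{i+1}$ give two fences in $L_i$. They lie in different components of $H_i$, so they are disjoint.

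In (b) and (c), Observation~\ref{obs:cycle} gives a fence $Z$ in $L_i$ through both $y_i$ and $z_i$. Both arcs of $Z$ between these vertices have length at least $w_i$, which proves (b).

For (c), select $y_i$, $z_i$, and on each arc one vertex at each of the distances $3,6,\dots,3q-3$ from $y_i$. The neighbourhoods of these $2q$ vertices lie in the three layers and have size at least $g$. So it suffices to show that no two of them, say $u$ and $u'$, have a common neighbour. This follows from the triangle inequality, unless $u,u'$ are on different arcs and equally far from $y_i$.

In that case, consider the closed walk $\gamma$ in $H$ that goes from $x$ to $y_{i+2}$ along the first path, then to $z_{i+2}$ within $H_{i+2}$, and back to $x$ along the second path. Its drawing joins $y_i$ to $z_i$ once on each side of $Z$, so it separates $u$ from $u'$. A path of length two from $u$ to $u'$ would meet $\gamma$ at a vertex or inside a face. Either way, $u$ or $u'$ would be adjacent to a vertex of $\gamma$. That vertex is $y_j$ or $z_j$ with $|j-i|\leq1$. This is impossible, since $u$ and $u'$ have distance at least $3$ from both $y_i$ and $z_i$.
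\qed\end{proof}

\begin{lemma}\label{lem:count}
Given $W\geq3$, let $b\leq h$ be the largest index with $w_b<W$. Then
$$\frac{n-2}{g}\ \geq\
\begin{cases}
\rho+h-b-3 & \text{if } W=g,\\
\rho+h-b-4 & \text{if } W=9,\\
\rho+h-2b+\tfrac{b+2\ell}{3}-6 & \text{if } W=12.
\end{cases}$$
\end{lemma}
\begin{proof}
The layers $L_1,\dots,L_{\rho-1}$ hold at most $n-2$ vertices, and each holds at least $g$. If $W=g$, then by Claim~\ref{cl:layers}(a,b) all layers $L_i$ with $b<i<h$ and $i\neq\ell$ hold at least $2g$. There are at least $h-b-2$ of these.

Now let $W=3q$ with $q\in\{3,4\}$. The layers $L_b,\dots,L_{\ell-1}$ contain at least $\tfrac{\ell-b-2}{3}$ disjoint triples of consecutive layers. If there is such a triple, then $b\geq1$ because $w_1\leq2$, and Claim~\ref{cl:layers}(c) applies to each triple. Together with Claim~\ref{cl:layers}(a), this gives
$$\tfrac{n-2}{g}\geq(\rho-1)+(h-1-\ell)+(2q-3)\tfrac{\ell-b-2}{3},$$
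which implies both remaining bounds.
\qed\end{proof}

\section{A constant additive term}\label{sec:constant}

The outerface for {\bf C1} is easy to describe: go to a vertex farthest from the root, and walk back about $\tfrac{n}{2g}$ steps.

\begin{theorem}\label{thm:constant}
The fse-outerplanarity of $G$ is at most $\lfloor\tfrac{n-2}{2g}\rfloor+\min\{g+1,9\}$. Given $g$, an outerface that achieves this bound can be found in linear time.
\end{theorem}
\begin{proof}
Put $\delta=\lfloor\tfrac{n-2}{2g}\rfloor$, and set
$$(W,c,k)=(g,\,3,\,\delta+2)\ \text{ if } g\leq7,\qquad (W,c,k)=(9,\,4,\,\delta+1)\ \text{ if } g\geq8.$$
By Observation~\ref{obs:peels}, we need a face $F$ with $\ecc(F)\leq\delta+\min\{g,8\}$. Choose the root $x$ arbitrarily. If $\rho<k$, then any face at $x$ will do. Otherwise let $t=\rho-k$, and let $F$ be a face that contains $z_t$ and $z_{t+1}$.

Consider any vertex $y$, and define $h$ and $b$ as in Section~\ref{sec:toolbox}. We walk to $y$ via $z_b$ and $y_b$. If $b>t$, then
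$$d(z_{t+1},y)\leq(b-t-1)+w_b+(h-b)\leq k+W-2=\delta+\min\{g,8\}.$$
Now let $b\leq t$. Lemma~\ref{lem:count} and integrality give $\rho+h-b\leq2\delta+1+c$. Since $w_b\leq2b$, we also have $w_b-b\leq\lfloor\tfrac{w_b}{2}\rfloor\leq\lfloor\tfrac{W-1}{2}\rfloor$. Therefore
$$d(z_t,y)\leq(t-b)+w_b+(h-b)\leq2\delta+1+c-k+\lfloor\tfrac{W-1}{2}\rfloor .$$
This equals $\delta+8$ if $g\geq8$, and $\delta+2+\lfloor\tfrac{g-1}{2}\rfloor\leq\delta+g$ if $g\leq7$.

We need not construct $H$ to find $F$. A breadth-first search from $x$ in the vertex-face incidence graph, which has linear size, yields $z_0,\dots,z_\rho$ and the faces between them.
\qed\end{proof}

\section{The optimal additive term}\label{sec:sharp}

Define $\mu_3=0$, $\mu_4=\mu_5=1$, $\mu_8=6$, and $\mu_g=\tfrac g2+1$ for all other $g$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that $n\geq Cg^2$ implies
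$$n\ \geq\ (2p-3)g+2-2\mu_g .$$
In particular $p\leq\tfrac{n+2}{2g}+2$, and $p\leq\tfrac{n}{2g}+2$ if $g\neq8$.
\end{theorem}

Since $p=r+1$, we must show that $n\geq(2r-1)g+2-2\mu_g$. This is clear if $n>2rg$. So assume throughout this section that $n\leq2rg$, and hence $r\geq\tfrac12Cg$. All constants hidden by $O(\cdot)$ are absolute and independent of $C$, which we choose last.

\paragraph{The graph is a thin tube:}
Let $D$ be the diameter of $H$, and choose $x$ and $z$ at distance $D$. Then $\rho=D\geq r$.

\begin{numclaim}\label{cl:diam}
We have $D\geq2r-O(1)$, and hence $n\leq Dg+O(g)$.
\end{numclaim}
\begin{proof}
Put $t=D-r+12$. By the definition of $r$, some vertex $y$ has $d(z_t,y)\geq r$. Define $h,\ell,b$ for $y$, using $W=12$. Then
$$r\leq d(z_t,y)\leq|t-b|+11+h-b.$$
If $b\geq t$, the right side is at most $r-1$. So $b<t$, and the inequality becomes $D+h-2b\geq2r-23$. Lemma~\ref{lem:count} now gives $2r\geq2r-29+\tfrac23\ell$, so $\ell=O(1)$. Every path from $y$ to $z$ meets a layer of index at most $\ell$. Hence $D\geq d(y,z)\geq D+h-2\ell\geq2r-O(1)$.
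\qed\end{proof}

For $0<i<D$, let $Y_i\subseteq L_i$ be the fence through $z_i$ that Observation~\ref{obs:cycle} gives for the component of $H_{i+1}$ containing $z$.

\begin{numclaim}\label{cl:thin}
There is an absolute constant $K$ such that $d(v,z_{\lambda(v)})\leq K$ for all $v$.
\end{numclaim}
\begin{proof}
By Claim~\ref{cl:diam}, any three consecutive layers hold $O(g)$ vertices, and only $O(g)$ vertices lie on none of the fences $Y_i$.

Suppose $Y_i$ has a vertex at distance $3k$ from $z_i$. Then it has vertices at distances $0,3,\dots,3k$ from $z_i$. Their neighbourhoods are disjoint, lie in three layers, and have size at least $g$. So $k=O(1)$.

Suppose $v$ has distance $k$ from the union of the fences $Y_i$. For $0<k'<k$ there are at least $g$ vertices at distance $k'$ from $v$, and none is on these fences. So again $k=O(1)$.

Thus every $v$ has distance $O(1)$ from some $z_i$. Finally, $|i-\lambda(v)|\leq d(v,z_i)$.
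\qed\end{proof}

The same holds with $x$ and $z$ exchanged. Put $R=3K$, and define the two \emph{ends} of the tube as $A=\{v:d(x,v)\leq R\}$ and $B=\{v:d(z,v)\leq R\}$.

\begin{observation}\label{obs:ends}
For every face $F$, some $v\in A\cup B$ has $d(F,v)=\ecc(F)$.
\end{observation}
\begin{proof}
If $v\notin A\cup B$, then $2K<\lambda(v)<D-2K$ by Claim~\ref{cl:thin}. So for any vertex $u$ of $F$,
\begin{align*}
d(u,v)&\leq2K+|\lambda(u)-\lambda(v)|\leq\max\{\lambda(u),D-\lambda(u)\}-1\\
&\leq\max\{d(F,x),d(F,z)\}.
\end{align*}
Thus $x$ or $z$ is at least as far from $F$ as $v$ is.
\qed\end{proof}

Define $e(v)=\max_{a\in A}d(a,v)$. This function changes by at most $1$ along edges of $H$. We have $\lambda\leq e\leq\lambda+R$, and $|d(a,\cdot)-\lambda|\leq R$ for all $a\in A$. Our goal is to find a $j$ for which many vertices satisfy $e\leq j$.

\paragraph{Three regular rows:}
Call an integer $i$ with $R<i<D-R$ \emph{exact} if the set $Z_i=e^{-1}(i)$ and all the sets $\{v:d(a,v)=i\}$ for $a\in A$ have exactly $g$ vertices. Each of these sets separates $x$ from $z$, so none has fewer.

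\begin{numclaim}\label{cl:exact}
There is a $j$ with $\tfrac{D}{10}\leq j\leq\tfrac D5$ such that $j-2R,\dots,j+2$ are all exact.
\end{numclaim}
\begin{proof}
We first show that, away from $A$, there are only $O(1)$ different functions $d(a,\cdot)$. We use the standard fact that such a function is determined by its values on a separating curve (cf.~\cite{LP}).

Let $i=R+K+2$, and join $z_i$ to each vertex of $Y_i$ by a path in $H$ of length at most $K$. Each edge of $Y_i$ forms a closed curve together with the paths to its ends. On the sphere minus $\{x,z\}$, the winding numbers of these curves add up to $\pm1$. So one of them, say $\gamma$, separates $x$ from $z$. It passes through $O(1)$ vertices and faces, and all these vertices, and all vertices on these faces, have $R<\lambda\leq i+K+1$.

Every $a\in A$ can reach $x$ without meeting $\gamma$. By Claim~\ref{cl:thin}, every $v$ with $\lambda(v)\geq i+2K+2$ can reach $z$ without meeting $\gamma$. So each path from $a$ to $v$ meets $\gamma$, and
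$$d(a,v)=\min\Big\{\min_u\big(d(a,u)+d(u,v)\big),\ \min_F\big(d(F,a)+1+d(F,v)\big)\Big\},$$
where $u$ and $F$ range over the vertices and faces that $\gamma$ passes through. There are $O(1)$ numbers $d(a,u)$ and $d(F,a)$ here, each of size $O(1)$. Hence the functions $d(a,\cdot)$ have only $O(1)$ different restrictions to $\{v:\lambda(v)\geq i+2K+2\}$.

Since $n\leq Dg+O(g)$, each of the functions $e$ and $d(a,\cdot)$ takes only $O(g)$ values between $R$ and $D-R$ more than $g$ times. Altogether, only $O(g)$ integers between $\tfrac D{10}-2R$ and $\tfrac D5+2$ are not exact. As $D\geq\tfrac12Cg$, the claim holds if $C$ is large.
\qed\end{proof}

Fix such a $j$. We call $Z_j,Z_{j+1},Z_{j+2}$ the \emph{rows}.

\begin{numclaim}\label{cl:grid}
The rows are nested $g$-cycles of $G$ with no other vertices between them. Their vertices can be labelled $(c,i)\in Z_i$, for $c\in\mathbb Z_g$ in cyclic order, so that:
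\begin{enumerate}
\item[(a)] the pairs $(c,i),(c,i+1)$ are joined by non-crossing arcs through faces;
\item[(b)] for each $a\in A$, the number $\psi_a(c):=i-d(a,(c,i))$ does not depend on $i$.
\end{enumerate}
\end{numclaim}
\begin{proof}
By Lemma~\ref{lem:sep}, each row $Z_i$ contains a fence that separates $x$ from $z$. This fence uses all $g$ vertices. It has no chord, since a chord would give a shorter fence. By Lemma~\ref{lem:sep} again, the vertices on its two sides form the only two components of $H\setminus Z_i$. These must be $\{e<i\}$ and $\{e>i\}$, which proves the first statement.

By Menger's theorem, $H$ has $g$ internally disjoint paths from $x$ to $z$. Each of them meets every separating set of size $g$ between $x$ and $z$ exactly once. So it visits the three rows in consecutive steps. If two of the arcs between consecutive rows cross, then they lie in the same face, and we can exchange the continuations of their paths to remove the crossing. So we may assume that no two cross. Giving the same $c$ to the vertices of one path yields (a).

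For (b), let $i\in\{j,j+1\}$. The value $k=d(a,(c,i))$ lies in $[j-2R,j+1]$, so it is exact. The path through $(c,i)$ therefore takes this value only once, and ends with a larger value. Hence its next vertex $(c,i+1)$ has distance $k+1$ from $a$.
\qed\end{proof}

We call $c$ a \emph{column}, and think of $c$ as increasing to the right. Each $\psi_a$ is non-negative and changes by at most $1$ between neighbouring columns. By the definition of $e$, every column $c$ has $\psi_a(c)=0$ for some $a\in A$.

\paragraph{Marked gaps:}
Mark the gap between columns $c$ and $c+1$ with `$+$' if $\psi_a(c+1)>\psi_a(c)$ for some $a\in A$, and with `$-$' if $\psi_a(c+1)<\psi_a(c)$ for some $a\in A$.

The marks force edges of $G$. For $i\in\{j,j+1\}$, consider the quadrilateral cell bounded by rows $i,i+1$ and by the arcs of columns $c,c+1$. It has no vertex inside, and no edge of $G$ crosses its boundary. If the gap is marked `$+$', then the distances of the corners $(c+1,i)$ and $(c,i+1)$ from some $a$ differ by $2$. These corners therefore share no face, so the cell contains the diagonal edge from $(c,i)$ to $(c+1,i+1)$. Likewise, `$-$' forces the diagonal from $(c+1,i)$ to $(c,i+1)$. In particular, no gap has both marks.

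Let $\sigma$ be the number of marked gaps. They divide the columns into intervals, which we call \emph{strips}.

\begin{numclaim}\label{cl:strips}
If $\sigma\geq4$, then any three consecutive strips have at least $\tfrac g2-1$ columns in total. Consequently, $\sigma\leq7$ or $\sigma=g=8$.
\end{numclaim}
\begin{proof}
Say the three strips have $w$ columns; we may assume $w\leq g-2$. Let $c$ be the last column of the middle strip and $c'$ the last column of the right strip. We construct a path in $G$ from $(c,j)$ to $(c,j+2)$.

Suppose the gap after $c$ is marked `$+$'. Take the diagonal to $(c+1,j+1)$, and follow row $j+1$ to $(c',j+1)$. Go on to $(c',j+2)$ in two steps, via $(c'+1,j+2)$ if the gap after $c'$ is marked `$+$', and via $(c'+1,j+1)$ if it is marked `$-$'. Then return along row $j+2$. If the gap after $c$ is marked `$-$', use the same construction with rows $j$ and $j+2$ exchanged. Apart from its ends, the path has two vertices in each column of the right strip and one more vertex.

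Construct such a path on the left as well, and join the two along rows $j$ and $j+2$ of the middle strip. This gives a cycle of length $2w+2$ that separates $(c,j+1)$ from $x$. Hence $2w+2\geq g$.

Summing over all $\sigma$ triples of strips gives $\sigma(\tfrac g2-1)\leq3g$. Since also $\sigma\leq g$, we can have $\sigma\geq8$ only if $\sigma=g=8$.
\qed\end{proof}

\begin{numclaim}\label{cl:witness}
Some $a\in A$ has $\max_c\psi_a(c)\leq2$ and $\sum_c\psi_a(c)\leq\mu_g$.
\end{numclaim}
\begin{proof}
If $\sigma=0$, then all $\psi_a$ are constant, and one of them is zero. Otherwise both marks occur. Read them cyclically from left to right as
$$(-)^{\alpha_1}(+)^{\beta_1}\cdots(-)^{\alpha_q}(+)^{\beta_q},\qquad \alpha_k,\beta_k\geq1,$$
with indices taken modulo $q$. Let $S_k$ be the strip just before the run $(-)^{\alpha_k}$. Let $\psi_k$ be one of the functions $\psi_a$ that vanishes on $S_k$.

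From left to right, $\psi_k$ can rise only at a `$+$' and fall only at a `$-$'. So it vanishes on the $\alpha_k$ strips after $S_k$ and on the $\beta_{k-1}$ strips before $S_k$. Its maximum is attained on one of $S_1,\dots,S_q$, and
\begin{equation}\label{eq:runs}
\psi_k(S_{k+1})\leq\beta_k,\qquad \psi_k(S_{k-1})\leq\alpha_{k-1}.
\end{equation}
If $q=1$, then $\psi_1$ is zero. This settles $g=3$, and we assume $q\geq2$ from now on.

\emph{Case $g\in\{4,5\}$.} Here $q=2$. The zero sets of $\psi_1$ and $\psi_2$ cover all columns and share at least two. So one of them has at least $\lceil\tfrac{g+2}{2}\rceil=g-1$ columns, and that function has sum at most $1$.

\emph{Case $g\geq6$ and $\sigma\leq7$.} We claim that $\max\psi_k\leq1$ for some $k$. If $q=2$, then \eqref{eq:runs} gives $\max\psi_1\leq\min\{\beta_1,\alpha_2\}$ and $\max\psi_2\leq\min\{\beta_2,\alpha_1\}$, and one of the four runs has length $1$. If $q=3$, then $\max\psi_k\leq\max\{\beta_k,\alpha_{k-1}\}$, and at most one of the six runs is longer than $1$. This proves the claim. The function $\psi_k$ vanishes on three consecutive strips, so by Claim~\ref{cl:strips} its sum is at most $\tfrac g2+1\leq\mu_g$.

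\emph{Case $\sigma=g=8$.} Every strip is a single column. If some run has length at least $2$, then some $\psi_k$ vanishes on four consecutive columns, and is at most $1,2,2,1$ on the others. Otherwise the marks alternate, and $\psi_1$ is at most $0,0,1,1,2,1,1,0$, starting at $S_1$. Either way the sum is at most $6$.
\qed\end{proof}

\begin{lemma}\label{lem:end}
The set $U=\{v:e(v)\leq j\}$ has at least $jg+1-\mu_g$ vertices.
\end{lemma}
\begin{proof}
Take $a$ from Claim~\ref{cl:witness}. Since $d(a,z)>j$, the set $X=\{v:d(a,v)\leq j\}$ has at least $jg+1$ vertices. All of $Z_{j+2}$ has distance at least $j$ from $a$, so $X$ has no vertex with $e>j+2$. In rows $j+1$ and $j+2$, it has exactly $\psi_a(c)$ vertices of column $c$. Hence $|X\setminus U|\leq\mu_g$.
\qed\end{proof}

\paragraph{Joining the two ends:}
We can now finish the proof of Theorem~\ref{thm:sharp}. By symmetry, there is a $j'$ between $\tfrac D{10}$ and $\tfrac D5$ such that the set $U'$ of vertices within distance $j'$ of all of $B$ has at least $j'g+1-\mu_g$ vertices. Let $u_0,\dots,u_\Delta$ be a shortest path from $U$ to $U'$. Then $\Delta\geq D-j-j'\geq\tfrac35D$. For $0<i<\Delta$, at least $g$ vertices have distance $i$ from $U$, and none of them is in $U\cup U'$. Therefore
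\begin{equation}\label{eq:total}
n\geq(j+j'+\Delta-1)g+2-2\mu_g .
\end{equation}
Put $t=\lfloor\tfrac{j'-j+\Delta-1}{2}\rfloor$, so $0\leq t<\Delta$. Let $F$ be a face containing $u_t$ and $u_{t+1}$. Every vertex of $A$ is within distance $j+t$ of $F$, and every vertex of $B$ is within distance $j'+\Delta-t-1$. By Observation~\ref{obs:ends},
$$r\leq\ecc(F)\leq\lceil\tfrac{j+j'+\Delta-1}{2}\rceil .$$
So $j+j'+\Delta\geq2r$, and \eqref{eq:total} gives $n\geq(2r-1)g+2-2\mu_g$.
\qed

\section{Tightness}\label{sec:tight}

Nested cycles have one far vertex at each end. Our graphs have several, arranged so that no middle face is close to all of them.

\begin{theorem}\label{thm:lower}
For all $g\geq4$ and $m\geq1$, there is an embedded graph with fence-girth $g$ and fse-outerplanarity at least $m+2$ that has $2mg+4$ vertices if $g$ is even, and $2mg+5$ if $g$ is odd.
\end{theorem}
\begin{proof}
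Put $s=\lceil\tfrac g2\rceil$. Among the columns $c\in\mathbb Z_g$, call $1,\dots,s-1$ \emph{right} and $s+1,\dots,g-1$ \emph{left}. We first build one half of the graph.

Take nested $g$-cycles $Z_1,\dots,Z_m$, from the inside out, where $Z_i$ has the vertices $(c,i)$ in cyclic order. Inside $Z_1$ put a path $(0,0),\dots,(s,0)$. For $0\leq i<m$ and $c\in\{0,s\}$, join $(c,i)$ to $(c-1,i+1)$ and $(c+1,i+1)$. This creates four faces between rows $i$ and $i+1$. Two are quadrilaterals. The \emph{left face} meets $Z_{i+1}$ exactly in its left vertices, and the \emph{right face} exactly in its right vertices. Finally, replace $(1,0)$ by two vertices $a,a'$, both adjacent to $(0,0)$ and $(2,0)$, with $a$ on the left face and $a'$ on the right face.

Glue a second copy of this half to the outside of $Z_m$, identifying its cycle $Z_m$ with the first one and its column $c$ with column $s+1-c$. The result has $(2m-1)g+2s+4$ vertices, as claimed, and has a symmetry that exchanges the halves.

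\emph{Number of peels.} For $1\leq i\leq m$, the vertices of $Z_i$ have distance at least $i$ from $a$, and only left vertices can have equality. This follows by induction, since for $i<m$ the only face outside $Z_i$ at a left vertex of $Z_i$ is the left face. The same holds for $a'$ and right vertices. So a face of the second half that is within distance $m$ of both $a$ and $a'$ must contain a left and a right vertex of $Z_m$. But the faces of the second half meet $Z_m$ in the column sets
$$\{2,\dots,s\},\qquad\{s+2,\dots,g\},\qquad\{0,1,2\},\qquad\{s,s+1,s+2\},$$
and none of these has both a left and a right column. By symmetry, every face has eccentricity at least $m+1$.

\emph{Fence-girth.} The cycle $Z_1$ is a fence of length $g$. Let $Y$ be a shorter cycle. The pairs $\{(0,i),(s,i)\}$ for $0\leq i<m$, and their copies, are 2-cuts that split the graph into a chain of pieces. Note that every edge joins consecutive columns.

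Suppose $Y$ is not contained in one piece. Then, up to symmetry, it consists of two paths between $(0,i)$ and $(s,i)$, one on each side of this cut. Each has length at least $\lfloor\tfrac g2\rfloor$. So $g$ is odd, and both paths run monotonically through the left columns. The only such paths follow rows $i$ and $i+1$. Thus $Y$ bounds a left face and is not a fence.

Suppose $Y$ lies in one piece. The only cycle in a piece at the end of the chain bounds a face. Any other piece is a cycle $Z_i$ of one half with two vertices attached, or four if $i=m$. Its faces are quadrilateral faces of the whole graph, and two regions that hold the rest of the graph. Every vertex of the piece lies on one of these two regions. Since $Y$ is too short to wind around all $g$ columns, both regions are on the same side of $Y$. The other side therefore contains no vertex.
\qed\end{proof}

The exceptional pattern in Claim~\ref{cl:witness} does occur.

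\begin{theorem}\label{thm:eight}
For every $m\geq3$, there is a planar graph with $n=16m-2$ vertices, fence-girth $8$, and outerplanarity at least $m+2=\tfrac{n+2}{16}+2$.
\end{theorem}
\begin{proof}
Take the vertices $(c,i)$ with $c\in\mathbb Z_8$, $0\leq i\leq4m-3$ and $c\equiv i\pmod2$. Add the vertices $(3,-1)$ and $(7,-1)$, and their images under the involution $\tau(c,i)=(1-c,4m-3-i)$. Join $(c,i)$ to $(c\pm1,i+1)$ whenever both exist. This is a diagonal square grid on a cylinder. Close the bottom with a vertex $v$ adjacent to $(3,-1)$ and $(7,-1)$, and close the top with a corresponding vertex $\tau(v)$.

The graph has $16m-2$ vertices. Its faces are grid squares, with centres $(c,i)$ where $c\not\equiv i\pmod 2$, and two hexagons at each end. The bottom hexagons consist of $v$, its two neighbours, and either $(0,0),(1,1),(2,0)$ or $(4,0),(5,1),(6,0)$. After suppressing $v$ and $\tau(v)$, all faces are bounded by cycles and any two meet in at most a vertex or an edge. So the graph is a subdivision of a 3-connected graph, and its spherical embedding is unique.

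\emph{Fence-girth.} The graph is bipartite, and an $8$-cycle around the cylinder is a fence. The only cycles of length at most $6$ through $v$ or $\tau(v)$ are the hexagonal faces. Any other cycle of length at most $6$ does not wind around the cylinder, so it bounds one or two grid squares and is not a fence.

\emph{Number of peels.} Let $a=(c_0,0)$ with $c_0$ even, and let $\|\cdot\|$ denote the distance from $0$ in $\mathbb Z_8$. Define $f(a)=0$, $f(v)=1$ and $f(\tau(v))=m+1$. For every other vertex, let $f(c,i)$ be $\tfrac12(i+\|c-c_0\|)$, truncated to the interval $[1,m+1]$. Then $f$ varies by at most $1$ on each face:
\begin{itemize}
\item On a square, the untruncated values are within $\tfrac12$ of the value at the centre.
\item On the bottom hexagon containing $a$ the values are $0$ and $1$, and on the other one they are $1$ and $2$.
\item On the top hexagons all values are $m+1$, because $2m-2\geq m+1$.
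\end{itemize}
Hence $d(a,\cdot)\geq f$. Consider a square with centre $(c,i)$ and $i\geq2m-1$. Choose $c_0$ with $\|c-c_0\|=4$ if $c$ is even, and with $\|c-c_0\|=3$ if $c$ is odd (in which case $i\geq2m$). The untruncated value at the centre is then at least $m+\tfrac32$, so $f=m+1$ on all four corners. Thus these squares and the top hexagons have eccentricity at least $m+1$. All other faces are their images under $\tau$.
\qed\end{proof}

Both constructions have a vertex of degree $2$. Subdividing an edge at such a vertex creates no new fence and does not decrease the eccentricity of any face, so the lower bounds extend to all larger $n$. For $g=3$ we use the triangulated nested triangles of~\cite{BM}. These have $6m+5$ vertices and outerplanarity at least $m+2$, and we may add pendant vertices. Comparing with Theorem~\ref{thm:sharp} gives the following, which contains {\bf C2} and {\bf C3}.

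\begin{corollary}
Let $g\geq3$ and $n\geq Cg^2$. Then
\begin{align*}
P(n,g)&=\lfloor\tfrac{n-5}{2g}\rfloor+2 &&\text{for } g\in\{3,5\},\\
P(n,4)&=\lfloor\tfrac{n-4}{8}\rfloor+2,\qquad P(n,8)=\lfloor\tfrac{n+2}{16}\rfloor+2,\\
\lfloor\tfrac{n-5}{2g}\rfloor+2&\leq P(n,g)\leq\lfloor\tfrac{n}{2g}\rfloor+2 &&\text{for all other } g.
\end{align*}
\end{corollary}

Finally, we prove {\bf C4}, which shows that Theorem~\ref{thm:sharp} needs some lower bound on $n$.

\begin{observation}\label{obs:c60}
The truncated icosahedron has fence-girth $11$ and outerplanarity $5$.
\end{observation}
\begin{proof}
The graph is 3-connected, so its embedding is unique, and up to symmetry it has two faces. From a pentagon the peels have sizes $5,15,20,15,5$, and from a hexagon they have sizes $6,15,18,15,6$.

The three faces at a vertex are together bounded by a fence of length $11$. Let $Y$ be a cycle of length at most $10$ that is not a pentagon. Contracting all pentagons turns $Y$ into a closed trail of length $k$ in the icosahedron. Each visit to a pentagon uses at least one edge, so $3\leq k\leq5$ and the trail is a cycle. A visit can use just one edge only if the two trail edges at it lie on a common triangle.

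If $k=5$, then every visit uses one edge, and the trail spans a $K_5$, which is impossible. If $k=4$, then the trail bounds two adjacent triangles. The visits use at least $1,2,1,2$ edges, so equality holds and $Y$ bounds two adjacent hexagons. If $k=3$, then each visit uses one or four edges. So $Y$ bounds a hexagon, possibly together with one adjacent pentagon. None of these cycles is a fence.
\qed\end{proof}

\section{Remarks}

We have not determined the best additive term for all $n$. By Theorem~\ref{thm:eight} or Observation~\ref{obs:c60}, the constant $9$ in Theorem~\ref{thm:constant} cannot be lowered below $3$. Is the outerplanarity always at most $\lfloor\tfrac{n-2}{2g}\rfloor+3$?

The hypothesis $n\geq Cg^2$ is used to find consecutive rows of size exactly $g$, and the constant $C$ that our proof gives is very large. Does Theorem~\ref{thm:sharp} already hold for $n\geq Cg$?

For $g\notin\{3,4,5,8\}$, the value of $P(n,g)$ remains open for at most five residues of $n$ modulo $2g$. Also, Theorem~\ref{thm:lower} is proved only for a fixed spherical embedding. It would be interesting to close both gaps.

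\end{document}
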